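# Sylvester's law of nullity for group algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the finitely presented groups whose group algebras in characteristic zero are pseudo-Sylvester domains. All torsion-free one-relator groups qualify, so their Hughes-free division rings are universal. We also answer a question of Henneke and López-Álvarez: complex group algebras of closed hyperbolic surfaces are not Sylvester domains, and they have indecomposable stably free modules of arbitrarily large rank. Finally, we prove that every Hughes-free embedding is a homological epimorphism, with no restriction on the dimension of the group.

## 1. Introduction

The *inner rank* $\rho(A)$ of a matrix over a ring $R$ is the least $r$ such that $A$ factors through $R^r$. Over a stably finite ring, the *stable rank* is $\rho^*(A)=\min_s(\rho(A\oplus I_s)-s)$. A nonzero stably finite ring is a *pseudo-Sylvester domain* if
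$$AB=0\quad\Longrightarrow\quad \rho^*(A)+\rho^*(B)\le n,$$
where $n$ is the number of columns of $A$. It is a *Sylvester domain* if the same holds for $\rho$. Such rings have a *universal* division ring of fractions: one that inverts every matrix that becomes invertible over any division ring.

A group is *locally indicable* if each of its nontrivial finitely generated subgroups maps onto $\mathbb Z$. For such a group $G$ and a field $k$ of characteristic zero, $kG$ has a canonical *Hughes-free* division ring of fractions $D_{kG}$ [Hu, JLo]. Jaikin-Zapirain conjectured that Hughes-free division rings exist for all crossed products of division rings with locally indicable groups, and are always universal [Ja, Conjecture 1].

### Previous results

- Henneke and López-Álvarez [HL] proved that crossed products of division rings with free-by-$\mathbb Z$ groups are pseudo-Sylvester. Sánchez-Peralta [SP] extended this to torsion-free, virtually free-by-cyclic 3-manifold groups. Both proofs use a (virtual) free-by-cyclic structure to show that $\operatorname{Tor}_1(D,D)=0$ for the division ring $D$.
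- Universality is also known for locally indicable amenable groups, residually torsion-free nilpotent groups [Ja], and locally indicable 3-manifold groups [SP].
- Lewin and Lewin [LL] embedded group algebras of torsion-free one-relator groups in division rings. Jaikin-Zapirain and Linton [JLi] showed that the Hughes-free division rings of these groups have flat dimension at most one.
- Henneke and López-Álvarez [HL, §3.2] asked whether stably free modules over complex group algebras of closed hyperbolic surfaces are free. Equivalently, they asked whether these algebras are Sylvester domains.

### New results

**Theorem A.** *Let $G$ be a finitely presented group and $k$ a field of characteristic zero. Then $kG$ is a pseudo-Sylvester domain if and only if*

1. *$G$ is locally indicable;*
2. *$\operatorname{cd}_kG\le2$ and $b_2^{(2)}(G)=0$;*
3. *every finitely generated projective $kG$-module is stably free.*

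*In that case $D_{kG}$ is the universal division ring of fractions, and it is the universal localization of $kG$ at the stably full matrices. Conditions (1)–(3) imply these conclusions without any finiteness assumption on $G$.*

For torsion-free groups, condition (3) follows from the Farrell–Jones conjecture [HL, Proposition 3.2]. Theorem 5.2 extends the sufficiency statement to crossed products and arbitrary characteristic.

**Corollary B.** *Let $G$ be a torsion-free one-relator group. Let $k$ be a field of characteristic zero, or any field for which $D_{kG}$ exists. Then $kG$ is a pseudo-Sylvester domain and $D_{kG}$ is its universal division ring of fractions.*

This includes the Baumslag–Gersten group, which is not virtually free-by-cyclic and has only cyclic solvable quotients.

The next theorem answers the question of [HL] negatively.

**Theorem C.** *Let $k$ be a field that is not algebraic over a finite field. Let $G$ and $r$ be as in one of the following cases.*

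- *(a) $G$ is the fundamental group of a closed surface of Euler characteristic $\chi<0$, and $r=1+n|\chi|$ with $n\ge3$.*
- *(b) $G=\langle x_1,\dots,x_d\mid w\rangle$ is torsion-free and one-ended, some generator has nonzero exponent sum in $w$, and $r=d-1$.*

*Then there is a stably free $kG$-module $P$ of rank $r$ such that every nonzero homomorphism $P\to kG$ is injective and not surjective. In particular, $P$ is indecomposable and not free, and $kG$ is not a Sylvester domain.*

By Theorem A, the law of nullity is confined to dimension at most two. In contrast, the Tor vanishing behind [HL] and [SP] holds in every dimension.

**Theorem D.** *Let $R=E*G$ be a crossed product of a division ring and a locally indicable group, with Hughes-free division ring of fractions $D$. Then*
$$\operatorname{Tor}^R_n(D,D)=0\qquad\text{for all }n\ge1.$$
*If $R=kG$ for a field $k$, then $D\otimes_kD^{\mathrm{op}}$ is faithfully flat over $kG$ via $g\mapsto g\otimes g^{-1}$.*

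**Corollary E.** *Suppose that $D_{kG}$ exists and that the homological dimension $\operatorname{hd}_kG$ is finite. Then $\operatorname{hd}_kG$ is the largest $n$ for which the Hochschild homology $HH_n(D_{kG},-)$ is nonzero. If moreover $G$ is finitely generated and $D_{kG}\cong D_{kF}$ as $k$-algebras for some free group $F$, then $G$ is free.*

We do not prove Jaikin-Zapirain's conjecture in full. In particular, we construct no new Hughes-free division rings in positive characteristic; see [FS, FGS] for that problem. Theorem C leaves open integer coefficients and algebraic extensions of finite fields.

## 2. Conventions and quoted results

Let $R=E*G$, with $E$ a division ring and $G$ locally indicable. Let $D$ be a division ring containing $R$ and generated by it. For $K\le G$, write $R_K=E*K$ and let $D_K$ be the division subring it generates. Let $\Gamma_K$ be the group of homogeneous units of $R_K$, with projection $\gamma\mapsto\bar\gamma$ to $K$.

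A *cyclic step* is a pair $N\lhd H\le G$ with $H$ finitely generated and $H/N\cong\mathbb Z$. For a cyclic step, fix $t\in\Gamma_H$ mapping to a generator of $H/N$. The ring $D$ is *Hughes-free* if the sum $S=\sum_iD_Nt^i$ is direct for every cyclic step.

In that case $S$ is a skew Laurent polynomial ring and $D_H$ is its Ore ring of fractions. Hence $D_H\subseteq D_N((t))$, and we write
$$f=\sum_i\lambda_i(f)t^i\qquad(f\in D_H).$$
The maps $\lambda_i\colon D_H\to D_N$ are left $D_N$-linear and jointly injective.

We use the following results.

**(Q1)** A Hughes-free division ring is unique if it exists [Hu]. If $\operatorname{char}k=0$, then $D_{kG}$ exists and $b_n^{(2)}(G)=\dim_{D_{kG}}H_n(G;D_{kG})$ [JLo]. (The formula reduces to $k=\mathbb Q$, since $D_{kG}\supseteq D_{\mathbb QG}$ by uniqueness.)

**(Q2)** If $D$ is Hughes-free, then multiplication $R_K\otimes_{R_H}D_H\to D$ is injective for all $H\le K\le G$ [Gr, Corollary 8.3].

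**(Q3)** If $R$ has both a Hughes-free and a universal division ring of fractions, then they coincide [JLo, Corollary 8.2].

**(Q4)** A pseudo-Sylvester domain has a universal division ring of fractions $U$. It is the universal localization at the stably full matrices, and $\operatorname{rk}_U=\rho^*$. Finitely generated projective modules are stably free over a pseudo-Sylvester domain, and free over a Sylvester domain. See [CS] and [Co, 5.5.7, 5.6.2, 7.5.18].

Matrices act on row vectors from the right. In Sections 3 and 4, $D$ is Hughes-free.

## 3. An induction principle

Consider pairs $(K,M)$ in which $K\le G$ and $M$ is a nonzero left $R_K$-submodule of $D_K$.

**Proposition 3.1.** *Let $\mathcal P$ be a property of such pairs. Suppose that:*

- *(i) $\mathcal P(1,E)$ holds;*
- *(ii) for fixed $K$, the property passes to directed unions;*
- *(iii) if $H\le K$, then $\mathcal P(H,M)$ implies $\mathcal P(K,R_KM)$;*
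- *(iv) if $N\lhd H$ is a cyclic step and $\mathcal P(N,\lambda_i(M))$ holds for all $i$, then $\mathcal P(H,M)$ holds.*

*Then $\mathcal P$ holds for all pairs.*

The proof uses a version of the complexity of rational expressions due to Hughes [Hu] and Dicks–Herbera–Sánchez [DHS].

All sums and products of ordinals in this section are the natural (Hessenberg) ones. They are commutative, associative and distributive, and strictly increasing on nonzero arguments. The ordinals below $\omega^\alpha$ are closed under sums. Those below $\omega^{\omega^\alpha}$ are closed under sums and products.

Define *expressions over $K$* recursively. Each has a value in $D_K^\times$ and an ordinal complexity $c$. The symbol $1$ is an expression, with $c(1)=1$. If $\xi,\eta$ are expressions and $\gamma\in\Gamma_K$, then $\xi\eta$ and $\xi^{-1}$ are expressions, and so is $\xi+\gamma\eta$ when its value is nonzero. Put
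$$c(\xi+\gamma\eta)=c(\xi)+c(\eta),\qquad c(\xi\eta)=c(\xi)c(\eta),\qquad c(\xi^{-1})=\omega^{\omega^{c(\xi)}}.$$
The finitely many elements $\gamma$ occurring in an expression are its *letters*.

Conjugating all letters conjugates the value and preserves the complexity. It follows that the left $\Gamma_K$-multiples of values, together with $0$, form a division ring, which must be $D_K$. For $f\in D_K^\times$, let $c_K(f)$ be the least complexity of an expression with value in $\Gamma_Kf$. Put $c_K(0)=0$. Then
$$c_K(f+f')\le c_K(f)+c_K(f'),\qquad c_K(ff')\le c_K(f)c_K(f'),\qquad c_K(f^{-1})\le\omega^{\omega^{c_K(f)}}.$$
Moreover, $c_K$ is invariant under conjugation by homogeneous units that normalize $K$.

**Lemma 3.2.** *Let $N\lhd H$ be a cyclic step, and put $c_i(f)=c_N(\lambda_i(f))$. Let $\zeta$ be an expression over $H$ with value $f$.*

- *(a) For every finite $I\subseteq\mathbb Z$, we have $\sum_{i\in I}c_i(f)\le c(\zeta)$.*
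- *(b) If $c_i(f)=c(\zeta)$ for some $i$, then all letters of $\zeta$ lie in $\Gamma_N$, and hence $i=0$.*

*Proof.* We induct on the construction of $\zeta$. The case $\zeta=1$ is clear. Below, $\xi$ and $\eta$ have values $p$ and $q$.

*Sums.* Let $\zeta=\xi+\gamma\eta$ with $\gamma\in\Gamma_Nt^e$. Then $c_i(f)\le c_i(p)+c_{i-e}(q)$, which gives (a). If $c_i(f)=c(\zeta)$, then $c_i(p)=c(\xi)$ and $c_{i-e}(q)=c(\eta)$. So the letters of $\xi$ and $\eta$ lie in $\Gamma_N$, and $i=i-e=0$. Thus $\gamma\in\Gamma_N$ too.

*Products.* Let $\zeta=\xi\eta$. Then
$$c_i(f)\le\sum_{j+l=i}c_j(p)c_l(q),$$
and this sum has finitely many nonzero terms. By distributivity, the sum of $c_j(p)c_l(q)$ over any finite set of pairs $(j,l)$ is at most $c(\xi)c(\eta)$. This gives (a).

If $c_i(f)=c(\zeta)$, then every term with $j+l\ne i$ vanishes. So $p$ and $q$ each have just one nonzero coefficient. The complexities of these coefficients must be $c(\xi)$ and $c(\eta)$, and (b) follows by induction.

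*Inverses.* Let $\zeta=\xi^{-1}$. If all letters lie in $\Gamma_N$, both claims are clear. Otherwise $c_j(p)<c(\xi)$ for every $j$. Let $\lambda_m(p)$ be the lowest nonzero coefficient of $p$.

By the geometric series, each coefficient of $p^{-1}$ is a finite signed sum of products of conjugates, by powers of $t$, of $\lambda_m(p)^{-1}$ and the $\lambda_j(p)$. All these factors have complexity below $\omega^{\omega^{c(\xi)}}=c(\zeta)$. Hence (a) holds with strict inequality, and (b) is vacuous. ∎

*Proof of Proposition 3.1.* By (ii), it suffices to treat $M=\sum_{j=1}^rR_Kf_j$, where $f_j$ is the value of an expression $\xi_j$ over $K$. We induct, for all $K$ at once, on the *weight* $\sum_j\omega^{c(\xi_j)}$.

Let $H$ be generated by the images of all the letters. By (iii), we may assume $K=H$. If $H=1$, apply (i). Otherwise choose a cyclic step $N\lhd H$.

Fix $i$. The $R_N$-module $\lambda_i(M)$ is nonzero and is generated by the elements
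$$\lambda_i(t^lf_j)=t^l\lambda_{i-l}(f_j)t^{-l}\qquad(l\in\mathbb Z,\ 1\le j\le r).$$
If all letters of $\xi_j$ lie in $\Gamma_N$, then $j$ contributes exactly one nonzero generator, of complexity at most $c(\xi_j)$. For any other $j$, every generator contributed has complexity below $c(\xi_j)$, by Lemma 3.2. At least one $j$ is of the second kind, because the letters generate $H$.

So every finite nonempty set of these nonzero generators is given, up to units in $\Gamma_N$, by expressions over $N$ of strictly smaller total weight. Induction and (ii) give $\mathcal P(N,\lambda_i(M))$. Now apply (iv). ∎

## 4. Proofs of Theorem D and Corollary E

Call a right $R$-module $X$ *locally induced* if, for every cyclic step $N\lhd H$, it is a directed union of $R_H$-submodules of the form
$$Y=\bigoplus_{i\in\mathbb Z}Y_0t^i\cong Y_0\otimes_{R_N}R_H,$$
with $Y_0$ an $R_N$-submodule.

**Lemma 4.1.** *The right $R$-module $D$ is locally induced. If $k\subseteq E$ is a subfield central in $R$ and $M$ is a left $R$-module, then $D\otimes_EM$ is a locally induced $kG$-module under*
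$$(d\otimes m)\bar\gamma=d\gamma\otimes\gamma^{-1}m.$$

*Proof.* As a right $R_H$-module, $D$ is a direct sum of copies of $D_H$. By the Ore condition, $D_H$ is the directed union of the modules $s^{-1}S=\bigoplus_i(s^{-1}D_N)t^i$ for $0\ne s\in S$. This proves the first claim.

If $Y=\bigoplus_iY_0t^i$, then $Y\otimes_EM=\bigoplus_i(Y_0\otimes_EM)\bar t^{\,i}$. Since $-\otimes_EM$ is exact, the second claim follows. ∎

**Theorem 4.2.** *Let $X$ be a locally induced right $R$-module. Then*

- *(a) $\operatorname{Tor}_n^R(X,D)=0$ for all $n\ge1$;*
- *(b) the map $X\to X\otimes_RD$, $x\mapsto x\otimes1$, is injective.*

*Proof.* (a) Fix $n\ge1$ and write $T^K(M)=\operatorname{Tor}_n^{R_K}(X,M)$. Let $\mathcal P(K,M)$ say that $T^K(M)\to T^K(D_K)$ is zero. The claim is $\mathcal P(G,D)$, so we check the conditions of Proposition 3.1.

Conditions (i) and (ii) are clear. For (iii), (Q2) gives $R_KM\cong R_K\otimes_{R_H}M$. So $T^H(M)\to T^K(R_KM)$ is an isomorphism by Shapiro's lemma. Its composite with the map to $T^K(D_K)$ factors through $T^H(M)\to T^H(D_H)$, which is zero.

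For (iv), consider the commutative square
$$\begin{array}{ccc}T^N(M)&\longrightarrow&T^N(D_H)\\ \downarrow&&\downarrow\\ T^H(M)&\longrightarrow&T^H(D_H).\end{array}$$
It suffices to show that the left map is onto and the top map is zero.

Under Shapiro's lemma, the left map is induced by multiplication $X\otimes_{R_N}R_H\to X$. For a module $Y$ induced from $R_N$, the map $Y\otimes_{R_N}R_H\to Y$ is a split surjection of $R_H$-modules. Since $X$ is a directed union of such modules, the left map is onto.

For a left $D_N$-vector space $W$, there is a natural isomorphism
$$T^N(W)\cong T^N(D_N)\otimes_{D_N}W.$$
Finitely many of the $\lambda_i$ embed any given finite-dimensional subspace of $D_H$ into a finite power of $D_N$. Hence the maps $T^N(\lambda_i)\colon T^N(D_H)\to T^N(D_N)$ are jointly injective. The composite of the top map with $T^N(\lambda_i)$ factors through $T^N(\lambda_i(M))\to T^N(D_N)$, which is zero by hypothesis. So the top map is zero.

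(b) Let $\mathcal P(K,M)$ say: if $1\in M$, then $X\to X\otimes_{R_K}M$ is injective. Again (i) and (ii) are clear. Condition (iii) follows from (Q2), which also shows that $1\in R_KM$ implies $1\in M$.

For (iv), suppose that $1\in M$ and $x\otimes1=0$ in $X\otimes_{R_H}M$. This equation already holds for some submodule $Y=\bigoplus_iY_0t^i$ containing $x$. Write $x=\sum_iy_it^i$ with $y_i\in Y_0$. Then
$$\sum_iy_i\otimes t^i=0\quad\text{in}\quad Y_0\otimes_{R_N}M\cong Y\otimes_{R_H}M.$$
Applying $\lambda_i$ gives $y_i\otimes1=0$ in $X\otimes_{R_N}\lambda_i(M)$. By hypothesis every $y_i$ is zero, so $x=0$. ∎

*Proof of Theorem D.* The first assertion is Theorem 4.2(a) with $X=D$.

Let $R=kG$ and $D^e=D\otimes_kD^{\mathrm{op}}$. For a left $kG$-module $C$, the module $X=D\otimes_kC$ is locally induced by Lemma 4.1. We have
$$\operatorname{Tor}^{kG}_n(D^e,C)\cong H_n(G;D\otimes_kD\otimes_kC)\cong\operatorname{Tor}_n^{kG}(X,D),$$
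where $(a\otimes b\otimes c)g=ag\otimes g^{-1}b\otimes g^{-1}c$. These groups vanish for $n\ge1$, so $D^e$ is flat. For $n=0$, Theorem 4.2(b) shows that
$$C\longrightarrow D^e\otimes_{kG}C\quad\text{is injective.}\tag{4.1}$$
So $D^e$ is faithfully flat as a right module. The left-hand statement is symmetric. ∎

*Proof of Corollary E.* Since $kG\to D$ is a ring epimorphism, $D^e\otimes_{kG}k\cong D\otimes_{kG}D\cong D$. Flatness now gives
$$HH_n(D,Y)\cong H_n(G;Y)$$
for every $D^e$-module $Y$, with $G$ acting by conjugation. These groups vanish for $n>m=\operatorname{hd}_kG$. Choose $C$ with $H_m(G;C)\ne0$. The functor $H_m(G;-)$ is left exact, so (4.1) gives $HH_m(D,D^e\otimes_{kG}C)\ne0$.

Now suppose that $G$ is finitely generated and $D\cong D_{kF}$. Then $m\le1$, so the augmentation ideal is flat. Write it as $R^d/L$, and choose finitely many elements of $L$ that span $DL\subseteq D^d$. By flatness, some homomorphism $R^d\to L$ fixes these elements. Its $D$-linear extension fixes $DL$, so it is a retraction onto $L$. Hence the augmentation ideal is projective. As $G$ is torsion-free, it is free [Du]. ∎

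## 5. The law of nullity

The criterion in [HL, Theorem 2.4] requires $\operatorname{Tor}_1(D,D)=0$ and finite presentability of all finitely generated submodules of $D$. The following criterion requires neither. It extends the Ore-domain criteria of [DS, CS] from flat dimension zero to flat dimension one, for rings of global dimension at most two.

**Proposition 5.1.** *Let $R$ be any ring of left and right global dimension at most two whose finitely generated projective modules are stably free. Suppose that $R$ embeds in a division ring $D$ of flat dimension at most one as a left and as a right $R$-module. Then $R$ is a pseudo-Sylvester domain.*

*Proof.* The ring $R$ is stably finite because it lies in $D$.

Let $L$ be the kernel of a map $B\colon R^n\to R^m$ of left modules. It is projective, by the bound on global dimension. The kernel of $D\otimes_RL\to D^n$ is $\operatorname{Tor}_2^R(D,\operatorname{coker}B)=0$. So $D\otimes_RL$ is identified with the subspace $DL\subseteq D^n$.

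We claim that $L$ is finitely generated. Write $L$ as a summand of a free module $R^{(I)}$. The finite-dimensional subspace $D\otimes_RL\subseteq D^{(I)}$ involves only finitely many coordinates. Since $R\subseteq D$, the same is true of $L$. So $L$ is a summand of a finitely generated free module.

Thus $L$ is stably free of rank $\dim_DDL$. The same argument applies to right modules.

Now suppose $AB=0$, where $B$ has $n$ rows. Let $L=\ker B$, and let $C$ be a finite matrix whose rows generate $L$. Let $L'$ be the right module of columns $y$ with $Cy=0$. The rows of $A$ lie in $L$, and the columns of $B$ lie in $L'$.

A matrix that factors through a stably free module of rank $r$ has stable rank at most $r$. Therefore
$$\rho^*(A)+\rho^*(B)\le\dim_DDL+\dim_DL'D.$$
The row space $DL$ annihilates the column space $L'D$, so the right side is at most $n$. ∎

**Theorem 5.2.** *Let $R=E*G$ with $G$ locally indicable, and let $k\subseteq E$ be a subfield central in $R$. Suppose that $R$ and $kG$ have Hughes-free division rings $D$ and $D_{kG}$. Suppose also that*
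$$\operatorname{cd}_kG\le2,\qquad H_2(G;D_{kG})=0,$$
*and that finitely generated projective $R$-modules are stably free. Then $R$ is a pseudo-Sylvester domain. Moreover, $D$ is its universal division ring of fractions and its universal localization at the stably full matrices.*

*Proof.* We check the hypotheses of Proposition 5.1. The use of diagonal actions to bound flat dimension follows [JLi].

Let $Q_*\to k$ be a projective $kG$-resolution of length at most two, and let $M$ be a left $R$-module. Make $Q_*\otimes_kM$ a complex of $R$-modules by $\gamma(q\otimes m)=\bar\gamma q\otimes\gamma m$. The module $kG\otimes_kM\cong R\otimes_EM$ is free, so this complex is a projective resolution of $M$. Hence $R$ has left global dimension at most two, and
$$\operatorname{Tor}^R_2(D,M)\cong H_2(G;D\otimes_EM),$$
with the action of Lemma 4.1.

By that lemma and Theorem 4.2(b) for $kG$, the module $D\otimes_EM$ embeds in a vector space over $D_{kG}$. The functor $H_2(G;-)$ is left exact and vanishes on such vector spaces. So $\operatorname{Tor}_2^R(D,M)=0$.

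The same argument applies on the other side, using the anti-automorphism $g\mapsto g^{-1}$, which extends to $D_{kG}$ by uniqueness. Proposition 5.1 shows that $R$ is pseudo-Sylvester. The remaining assertions follow from (Q4) and (Q3). ∎

*Proof of Theorem A.* Sufficiency and the assertions about $D_{kG}$ follow from (Q1) and Theorem 5.2.

Conversely, let $R=kG$ be pseudo-Sylvester, with universal division ring of fractions $U$. Condition (3) is part of (Q4).

For (1), compare [Ja, Proposition 4.1]. Suppose that $H=\langle h_1,\dots,h_m\rangle\le G$ has finite abelianization. Choose $m$ relations among the $h_i$ whose exponent-sum matrix is nonsingular. Their Fox Jacobian becomes invertible under the augmentation $R\to k$, so it is invertible over $U$. It annihilates the column $(h_i-1)_i$. Hence $H=1$.

Now $U=D_{kG}$ by (Q1) and (Q3). A finite presentation of $G$ gives an exact sequence
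$$R^m\xrightarrow{A}R^d\xrightarrow{B}R\to k\to0.$$
Put $L=\ker B$ and $r=\operatorname{rk}_UA$. By (Q4), for some $s$ there is a factorization $A\oplus I_s=A_1A_2$ through $R^{r+s}$. Comparing ranks shows that the columns of $A_1$ and the rows of $A_2$ are independent over $U$.

From $A_1A_2\binom B0=0$ we get $A_2\binom B0=0$. So the rows of $A_2$ lie in $L\oplus R^s$. They generate this module, because the rows of $A\oplus I_s$ do. Thus $L\oplus R^s$ has a basis that remains independent over $U$.

It follows that $L$ is projective and that $U\otimes_RL\to U^d$ is injective. These statements say that $\operatorname{cd}_kG\le2$ and $H_2(G;U)=0$, which is (2). ∎

*Proof of Corollary B.* The group $G$ is locally indicable [Br]. Unless $G$ is free, Lyndon's theorem [Ly] gives a free resolution
$$0\to kG\to(kG)^d\to kG\to k\to0.$$
Its first map is given by a nonzero row, so it remains injective over $D_{kG}$. Hence in all cases $\operatorname{cd}_kG\le2$ and $H_2(G;D_{kG})=0$.

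Waldhausen [Wa] proved that $K_0(\Lambda)\to K_0(\Lambda G)$ is an isomorphism for torsion-free one-relator groups $G$ and regular Noetherian rings $\Lambda$. So finitely generated projective $kG$-modules are stably free, and Theorem 5.2 applies. ∎

## 6. Proof of Theorem C

We construct $P$ as the middle homology of a three-term complex. The construction is modelled on the instanton monads of [ADHM] and on the rank-one commutator condition that describes ideals of the Weyl algebra [BW]. We then study $P$ by degenerating it to a left ideal of finite codimension.

Write $G=\langle x_1,\dots,x_d\mid w\rangle$. Let $F$ be the free group on the $x_i$, with projection $x\mapsto\bar x$ to $G$. For surfaces, use the relator $\prod_i[a_i,b_i]$ or $\prod_ia_i^2$, where $[a,b]=aba^{-1}b^{-1}$; then $\chi=2-d$. In every case $G$ is one-ended and locally indicable. In particular, its group algebra over any field is a domain.

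### Step 1. A representation that fails the relation in rank one

Take $s=2$ if $\operatorname{char}k=0$. Otherwise take $s\in k$ transcendental over the prime field. Let $E_{ij}$ denote the $n\times n$ matrix units, and let $\Pi$ be the permutation matrix of an $n$-cycle. Define $\tau\colon F\to GL_n(k)$ as follows, sending all unlisted generators to $1$.

- *Orientable surfaces.* Put $\tau(a_1)=1+sE_{12}$, $\tau(b_1)=1+E_{23}$ and $\tau(a_2)=\Pi$. Then $\tau(w)=1+sE_{13}$.
- *Non-orientable surfaces.* Put $\tau(a_1)=1+sE_{11}$, $\tau(a_2)=\Pi$ and $\tau(a_3)=\Pi^{-1}$. Then $\tau(w)=1+(2s+s^2)E_{11}$.
- *Case (b).* Take $n=1$, and send a generator of exponent sum $e\ne0$ to $1+s$. Then $\tau(w)=(1+s)^e$.

In each case
$$\tau(w)=1+\sigma uv,$$
where $\sigma\ne0$, $u$ is a standard basis column, and $v$ is a standard basis row. The sets $\tau(F)u$ and $v\tau(F)$ contain all standard basis vectors.

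### Step 2. The module

Let $\mathcal O\subseteq k$ be any subring containing $s$ and $(1+s)^{-1}$, and put $\Lambda=\mathcal OG$. Define a ring homomorphism $\theta\colon\mathbb ZF\to M_n(\Lambda)$ by $\theta(x)=\tau(x)\bar x$.

Let $J$ be the block row with blocks $\theta(\partial w/\partial x_i)$, and let $\Delta$ be the block column with blocks $\theta(x_i)-1$. Fox's identity $w-1=\sum_i(\partial w/\partial x_i)(x_i-1)$ gives $J\Delta=\sigma uv$. So we have a complex
$$\Lambda^n\xrightarrow{\ \alpha\ }\Lambda^{dn+1}\xrightarrow{\ \beta\ }\Lambda^n,\qquad \alpha=(J,\,-\sigma u),\quad\beta=\binom\Delta v.$$
Put $P_{\mathcal O}=\ker\beta/\operatorname{im}\alpha$ and $P=P_k$.

*The map $\beta$ is onto.* Its image contains $v$ and the rows of $\theta(x)-1$ for every $x\in F$. Hence it contains
$$v\tau(x)=\bar x^{-1}\bigl(v+v(\theta(x)-1)\bigr),$$
and therefore all standard basis rows.

*For $\mathcal O=k$, the map $\alpha$ is split injective.* We show that the columns of $\alpha$ generate the right module $(kG)^n$. Their span contains $u$, which settles case (b).

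For surfaces, let $\varepsilon\colon F\to\{\pm1\}$ be the orientation character. We claim that the right ideal of $\mathbb ZF$ generated by the Fox derivatives contains $x-\varepsilon(x)$ for every $x\in F$. It suffices to check this on a generating set of $F$. Let $p_i$ be the product of the first $i-1$ commutators or squares in $w$.

In the orientable case, put $q_i=p_ia_ib_i$. Then
$$\frac{\partial w}{\partial a_i}=(1-q_ib_iq_i^{-1})p_i,\qquad\frac{\partial w}{\partial b_i}=(1-q_ia_i^{-1}q_i^{-1})p_ia_i.$$
The two conjugates displayed generate $p_i\langle a_i,b_i\rangle p_i^{-1}$. In the non-orientable case,
$$\frac{\partial w}{\partial a_i}=(1+p_ia_ip_i^{-1})p_i.$$
Since $p_i$ involves only earlier generators, the displayed conjugates generate $F$ in both cases. This proves the claim.

The column span of $\alpha$ therefore contains the columns of every $\theta(x)-\varepsilon(x)$. So it contains
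$$\tau(x)u=\bigl(\varepsilon(x)u+(\theta(x)-\varepsilon(x))u\bigr)\bar x^{-1},$$
and hence all standard basis columns.

We conclude that
$$P\oplus(kG)^{2n}\cong(kG)^{dn+1}.$$
Thus $P$ is stably free of rank $1+n(d-2)=r$.

### Step 3. Degeneration

It remains to study homomorphisms $P\to kG$. The construction commutes with field extension. Any given homomorphism and element of $P$ are defined over a finitely generated subfield containing $s$. So we may assume that $k$ is finitely generated.

Then $k$ has a discrete valuation that is positive on $s$. To obtain one, extend the $2$-adic valuation of $\mathbb Q$, or the $s$-adic valuation of $\mathbb F_p(s)$, first by Gauss valuations and then across a finite extension. Take $\mathcal O$ to be its valuation ring, with uniformizer $\pi$ and residue field $\kappa$. Note that $\sigma\in\pi\mathcal O$. A subscript $0$ will denote reduction modulo $\pi$.

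**Lemma 6.1.** *Every nonzero homomorphism $P_{\mathcal O}/\pi P_{\mathcal O}\to\kappa G$ is injective and not surjective.*

*Proof.* Since $\beta$ is a split surjection over $\Lambda$,
$$P_{\mathcal O}/\pi P_{\mathcal O}=\ker\beta_0/\operatorname{im}\alpha_0,\qquad\alpha_0=(J_0,0).$$
As $\tau_0(w)=1$, the map $\theta_0$ factors through $G$. It makes $(\kappa G)^n$ a $\kappa G$-bimodule, which is free on the right with the standard rows as a basis. Tensoring it with the Fox sequence $\kappa G\to(\kappa G)^d\to\kappa G\to\kappa\to0$ gives an exact sequence
$$(\kappa G)^n\xrightarrow{J_0}(\kappa G)^{dn}\xrightarrow{\Delta_0}(\kappa G)^n\to V\to0,$$
with $\dim_\kappa V=n$.

By exactness, projection to the last coordinate identifies $\ker\beta_0/\operatorname{im}\alpha_0$ with the left ideal
$$\mathfrak a=\{a\in\kappa G:av\in\operatorname{im}\Delta_0\}.$$
Since $\beta_0$ is onto, $\kappa G/\mathfrak a\cong V$. In particular, $\mathfrak a$ is proper. As $G$ has one end,
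$$\operatorname{Ext}^1_{\kappa G}(V,\kappa G)\cong H^1(G;V^*\otimes_\kappa\kappa G)\cong H^1(G;\kappa G)^n=0.$$
So every homomorphism $\mathfrak a\to\kappa G$ is right multiplication by some $b\in\kappa G$.

If $b\ne0$, this map is injective because $\kappa G$ is a domain. If it were onto, then $ab=1$ for some $a\in\mathfrak a$. In a domain this gives $ba=1$, contradicting the properness of $\mathfrak a$. ∎

### Step 4. Conclusion

The module $P_{\mathcal O}$ is finitely generated and $P=k\otimes_{\mathcal O}P_{\mathcal O}$. Let $f\colon P\to kG$ be nonzero. After multiplying by a power of $\pi$, we may assume that $f$ maps $P_{\mathcal O}$ into $\Lambda$ but not into $\pi\Lambda$. By Lemma 6.1, for $\xi\in P_{\mathcal O}$,
$$f(\xi)\in\pi\Lambda\quad\Longrightarrow\quad\xi\in\pi P_{\mathcal O}.\tag{6.1}$$

Suppose $f(\xi)=0$. Repeated use of (6.1) gives $\xi\in\bigcap_j\pi^jP_{\mathcal O}$. Any homomorphism $P\to kG$ can be scaled to map $P_{\mathcal O}$ into $\Lambda$, and it then sends $\xi$ into $\bigcap_j\pi^j\Lambda=0$. Since $P$ is projective, such homomorphisms separate its elements. So $\xi$ has zero image in $P$, and $f$ is injective.

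Suppose that $f$ is onto. Choose the least $j\ge0$ such that $f(\xi)=\pi^j$ for some $\xi\in P_{\mathcal O}$. Lemma 6.1 excludes $j=0$. For $j>0$, (6.1) gives $\xi=\pi\xi'$ with $f(\xi')=\pi^{j-1}$, contradicting minimality. So $f$ is not onto.

It follows that $P$ is not free, so $kG$ is not a Sylvester domain by (Q4). If $P=P'\oplus P''$ with both summands nonzero, then a nonzero homomorphism $P'\to kG$, extended by zero, would not be injective. Hence $P$ is indecomposable. ∎

## References

- [ADHM] M. Atiyah, V. Drinfeld, N. Hitchin, Yu. Manin, *Construction of instantons*, Phys. Lett. A 65 (1978).
- [BW] Yu. Berest, G. Wilson, *Automorphisms and ideals of the Weyl algebra*, Math. Ann. 318 (2000).
- [Br] S. D. Brodskiĭ, *Equations over groups, and groups with one defining relation*, Siberian Math. J. 25 (1984).
- [Co] P. M. Cohn, *Free Ideal Rings and Localization in General Rings*, Cambridge University Press, 2006.
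- [CS] P. M. Cohn, A. H. Schofield, *On the law of nullity*, Math. Proc. Cambridge Philos. Soc. 91 (1982).
- [DHS] W. Dicks, D. Herbera, J. Sánchez, *On a theorem of Ian Hughes about division rings of fractions*, Comm. Algebra 32 (2004).
- [DS] W. Dicks, E. D. Sontag, *Sylvester domains*, J. Pure Appl. Algebra 13 (1978).
- [Du] M. J. Dunwoody, *Accessibility and groups of cohomological dimension one*, Proc. London Math. Soc. 38 (1979).
- [FGS] S. P. Fisher, G. Gardam, P. Sánchez-Peralta, *Stable finiteness and combination theorems for Hughes-free embeddings*, arXiv:2611.34571.
- [FS] S. P. Fisher, P. Sánchez-Peralta, *Division rings for group algebras of virtually compact special groups and 3-manifold groups*, J. Comb. Algebra 10 (2026).
- [Gr] J. Gräter, *Free division rings of fractions of crossed products of groups with Conradian left-orders*, Forum Math. 32 (2020).
- [HL] F. Henneke, D. López-Álvarez, *Pseudo-Sylvester domains and skew Laurent polynomials over firs*, arXiv:2006.08454 (preprint numbering).
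- [Hu] I. Hughes, *Division rings of fractions for group rings*, Comm. Pure Appl. Math. 23 (1970).
- [Ja] A. Jaikin-Zapirain, *The universality of Hughes-free division rings*, Selecta Math. 27 (2021).
- [JLi] A. Jaikin-Zapirain, M. Linton, *On the coherence of one-relator groups and their group algebras*, Ann. of Math. 201 (2025).
- [JLo] A. Jaikin-Zapirain, D. López-Álvarez, *The strong Atiyah and Lück approximation conjectures for one-relator groups*, Math. Ann. 376 (2020).
- [LL] J. Lewin, T. Lewin, *An embedding of the group algebra of a torsion-free one-relator group in a field*, J. Algebra 52 (1978).
- [Ly] R. C. Lyndon, *Cohomology theory of groups with a single defining relation*, Ann. of Math. 52 (1950).
- [SP] P. Sánchez-Peralta, *Simon's knot genus problem and Lewin 3-manifold groups*, arXiv:2603.26580.
- [Wa] F. Waldhausen, *Algebraic K-theory of generalized free products*, Ann. of Math. 108 (1978).
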